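\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Congruence Families Over Prime Powers for Any Genus and Cusp Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite families of partition congruences are usually proved one at a time, by inductions whose difficulty grows with the genus and the cusp count of a modular curve. We give two general methods which depend on neither number. The first applies to any weakly holomorphic modular form $f$ of integral or half-integral weight and of level prime to $\ell$. It gives an explicit power of $\ell$ dividing $U_\ell^{\alpha}f$, computed from the weight and the orders at the cusps alone. The families of Ramanujan, Watson and Atkin, the Andrews--Sellers family, and the omega spt family all follow, with their full exponents and with no initial relations. So do new families: for every prime $\ell\equiv3\pmod 4$ with $\ell\ge7$, partitions into $2\ell-10$ colors satisfy a family modulo $\ell^{\alpha}$. The second method is an algorithm, valid for every prime and level, which decides whether a proposed family is true and has a rate that is stable under multiplication by certain eta quotients.
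\end{abstract}

\maketitle

\section{Introduction}

Wang and Yang \cite{WY} derived their congruences for the smallest parts function of the mock theta function $\omega(q)$ from a family for the coefficients $c(n)$ of
\begin{align*}
\sum_{n\ge0}c(n)q^n=\frac{2E_2(2\tau)-E_2(\tau)}{(q^2;q^2)_\infty},\qquad q=e^{2\pi i\tau}.
\end{align*}
We state this family beside two older results, for the partition function $p(n)$ and for the 2-colored Frobenius partition function $c\phi_2(n)$.

\begin{theorem}\label{classical}
Let $\alpha\ge1$.
\begin{enumerate}
\item \textup{(Wang--Yang \cite{WY})} If $12n\equiv1\pmod{5^\alpha}$, then $5^\alpha\mid c(n)$.
\item \textup{(Watson \cite{Watson}, Atkin \cite{Atkin})} If $24n\equiv1\pmod{\ell^\alpha}$, then $\ell^\alpha\mid p(n)$ for $\ell=5,11$, and $\ell^{\lfloor\alpha/2\rfloor+1}\mid p(n)$ for $\ell=7$.
\item \textup{(Paule--Radu \cite{PR})} If $12n\equiv1\pmod{5^\alpha}$, then $5^\alpha\mid c\phi_2(n)$.
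\end{enumerate}
\end{theorem}

Each of the original proofs has its own basis of modular functions and its own initial relations. Smoot \cite{Smoot} reproved the first family by a localization method, reducing the number of relations from 20 to 10. He expected this method to work on all curves of genus 0, and doubted that it could go further. He later proposed to classify families by genus and cusp count, and asked for systematic methods in large genus, and on curves with six or more cusps \cite{Smoot2}. Banerjee and Smoot \cite{BS} have recently treated a curve of genus 2.

We give two such methods. For a prime $\ell$, an integer $N$ prime to $\ell$, and a series with exponents in $\frac1N\Z$, put
\begin{align*}
U\Big(\sum_{n\in\frac1N\Z}a(n)q^n\Big):=\sum_{n\in\frac1N\Z}a(\ell n)q^n.
\end{align*}
We write $\ord g$ for the least exponent occurring in a series $g$, and $v(g)$ for the least $\ell$-adic valuation of its coefficients.

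Let $f$ be a weakly holomorphic modular form of weight $k\in\frac12\Z$ on $\Gamma(N)$, with integer coefficients. Define
\begin{align*}
\kappa_\alpha:=\text{the mean of }\ord U^\alpha(f|\gamma)\text{ over }\gamma\in\SL(2,\Z)/\Gamma(N).
\end{align*}
We will need only lower bounds for $\kappa_\alpha$, and these can be read from the progressions in which the exponents of $f|\gamma$ lie. Call a number $w$ \emph{$\alpha$-admissible} if $w-k\ell^\alpha\in(\ell-1)\Z$. Our principal theorem is the following.

\begin{theorem}\label{main}
For each $\alpha\ge1$, choose an $\alpha$-admissible number $w_\alpha<12\kappa_\alpha+\ell-1$. Put $x_0:=k$, and
\begin{align*}
D_\alpha:=\frac{\ell w_\alpha-x_{\alpha-1}}{\ell-1}\in\Z,\qquad
x_\alpha:=\begin{cases}w_\alpha+\ell-1,&D_\alpha\equiv1\pmod{\ell+1},\\ w_\alpha,&\text{otherwise.}\end{cases}
\end{align*}
Then for all $\alpha\ge1$,
\begin{align*}
v(U^\alpha f)\ge\sum_{i=1}^{\alpha}\left\lfloor\frac{D_i-1}{\ell+1}\right\rfloor.
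\end{align*}
\end{theorem}

For example, take $f=1/\eta(\tau)$ and $\ell=11$. The exponents of $U^\alpha f$ are at least $13/24$ for odd $\alpha$, and at least $23/24$ for even $\alpha$. We may therefore let $w_\alpha$ alternate between $29/2$ and $39/2$. The $D_\alpha$ are then $16,20,14,20,14,\dots$, and every summand equals 1. This is Atkin's theorem. The rest of Theorem \ref{classical} is obtained in the same way, with one short additional argument for $c\phi_2$.

The calculation is no longer when $\ell$ is large. Let $p_r(n)$ count the partitions of $n$ into $r$ colors, and let
\begin{align*}
\sum_{n\ge0}b_\ell(n)q^n:=\frac{1}{(q;q)_\infty^{\ell-18}(q^2;q^2)_\infty^{12}}.
\end{align*}
For $\ell\ge19$, this counts partitions with odd parts in $\ell-18$ colors and even parts in $\ell-6$ colors.

\begin{corollary}\label{new}
Let $\ell\ge7$ be prime, and let $\alpha\ge1$.
\begin{enumerate}
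\item If $\ell\equiv3\pmod4$ and $12n\equiv\ell-5\pmod{\ell^\alpha}$, then $p_{2\ell-10}(n)\equiv0\pmod{\ell^\alpha}$.
\item If $24n\equiv\ell+6\pmod{\ell^\alpha}$, then $b_\ell(n)\equiv0\pmod{\ell^{\lceil\alpha/2\rceil}}$.
\end{enumerate}
\end{corollary}

Thus $23^\alpha\mid p_{36}(n)$ whenever $2n\equiv3\pmod{23^\alpha}$. The associated curves $\mathrm{X}_0(\ell)$ and $\mathrm{X}_0(2\ell)$ have unbounded genus. The classical families for $p_r$, due to Atkin \cite{Atkin2}, Gordon \cite{Gordon} and Hughes \cite{Hughes}, concern $\ell\le17$. Belmont, Lee, Musat and Trebat-Leder \cite{BLMT} studied $p_r$ modulo powers of primes which are large in comparison with $r$. To our knowledge, the exponent $\alpha$ which Ramanujan originally conjectured had not been reached for colored partitions at infinitely many primes.

Theorem \ref{main} does not detect every family, and it excludes primes which divide the level. Our second method has no restriction on the level. Let $f$ be a nonzero weakly holomorphic form of weight $k\in\frac12\Z$, with rational coefficients, on
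\begin{align}
\Gamma:=\Gamma(N)\cap\Gamma_1(\ell^s),\qquad \ell\nmid N,\quad s\ge1,\quad\text{with }4\ell\mid N\ell^s\text{ if }k\notin\Z.\label{Gamma}
\end{align}
With $\Delta=\eta^{24}$, put $y(\tau):=\Delta(\ell^s\tau)/\Delta(\ell^{s-1}\tau)$.

\begin{definition}\label{stable}
A series $g$ has \emph{rate} $\beta$ if $v(U^\alpha g)-\beta\alpha$ is bounded below. The form $f$ has \emph{stable rate} $\beta$ if all the products $f(\tau)y(\tau)^{m_0}y(\ell\tau)^{m_1}\cdots y(\ell^r\tau)^{m_r}$, with $r,m_i\ge0$, have rate $\beta$.
\end{definition}

An induction which establishes a rate on a whole $\Q[y]$-module closed under $U$ shows that this rate is stable. After $f$ is replaced by $Uf$, the proofs in \cite{Watson}, \cite{Atkin} and \cite{PR} are of this kind.

\begin{theorem}\label{decide}
There is an algorithm which, given $\Gamma$, $\ell$, $f$ and $\beta,\beta_0\in\Q$, decides whether $f$ has stable rate $\beta$. If it does, the algorithm computes a number $A$ such that the congruences
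\begin{align}
v(U^\alpha f)\ge\beta\alpha+\beta_0\label{family}
\end{align}
hold for all $\alpha\ge1$ as soon as they hold for $1\le\alpha\le A$, and it decides whether they do.
\end{theorem}

So every true family with a stable rate has a finite proof in the single variable $y$, whatever the genus and the cusp count.

Our tools have a long history. Modulo $\ell$, our Main Lemma is Serre's bound for the filtration of $Uf$ \cite{Serre}. Modulo higher powers it is a $q$-series version of the estimates for $U$ on overconvergent forms, due to Dwork \cite{Dwork} and Katz \cite[\S3.11]{Katz} and used quantitatively by Wan \cite{Wan}. The Fredholm theory of $U$ comes from \cite{Serre2}, \cite{Katz} and \cite{Coleman}, and Lauder \cite{Lauder} showed how to compute its determinant. The $\ell$-adic theory was applied to $p(n)$ by Folsom, Kent and Ono \cite{FKO}, by Boylan and Webb \cite{BW}, and by Calegari \cite{Calegari}, who related the classical exponents to slopes. Of two recent preprints, \cite{pre1} gives an $\ell$-adic proof for powers of 5, while \cite{pre2} treats 5 and 11 by a common argument and also discusses slopes. We believe Theorems \ref{main} and \ref{decide} to be new, as well as Corollary \ref{new} beyond the small primes just mentioned.

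The paper is arranged as follows. Section 2 introduces our functions and two modular equations, of which we need only the shape modulo $\ell$. In Section 3 we construct a localized ring and prove the Main Lemma. Section 4 contains the proof of Theorem \ref{main} and its applications, and Section 5 the proof of Theorem \ref{decide}. In Section 6 we describe what these theorems leave open.

\section{Key Functions}

We extend $v$ to $\overline{\Q}$, and write $g\equiv h$ when $v(g-h)>0$. A \emph{form} is always weakly holomorphic. Let $\theta(\tau):=\sum_{n\in\Z}q^{n^2}$, which has no zeros on $\mathbb{H}$. A form of weight $k\notin\Z$ on a subgroup of $\Gamma_1(4)$ is $\theta$ times a form of weight $k-\frac12$. For instance, $\eta(\delta\tau)$ is a form on $\Gamma(24\delta)$. In Theorem \ref{main} we therefore have $4\mid N$, and $\ell$ odd, when $k\notin\Z$.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$ we put $f|\gamma:=(c\tau+d)^{-k}f(\gamma\tau)$, with the principal branch. We call these the \emph{conjugates} of $f$. If $f$ is on $\Gamma(N)$, then $f|\gamma$ depends, up to sign, only on $\gamma$ modulo $N$.

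We quote the $q$-expansion principle \cite[VII.3, especially Corollaire 3.12]{DR}.

\begin{theorem}\label{qexp}
Let $g$ be a form of integral weight on $\Gamma(M)$ with coefficients in $\Q(\zeta_M)$, and let $\ell^s\,\|\,M$, with $s\ge0$. Every conjugate of $g$ has coefficients in $\Q(\zeta_M)$ with bounded denominators, and $v(g|\gamma)=v(g)$ for $\gamma\in\Gamma_0(\ell^s)$.
\end{theorem}

Since $v(g^2)=2v(g)$, the last equality also holds in half-integral weight.

\subsection{Generating Functions}

Until the end of Section 4, let $f$ be as in Theorem \ref{main}. Enlarging $N$ does not change $\kappa_\alpha$, so we assume that $8\mid N$ if $\ell$ is odd, and that $9\mid N$ if $\ell=2$. Put
\begin{align*}
\vartheta:=\begin{cases}\theta^2,&\ell\text{ odd},\\ \eta(\tau)^3/\eta(3\tau),&\ell=2,\end{cases}\qquad
\lambda:=\frac{\vartheta(\ell\tau)}{\vartheta(\tau)},\qquad
\mathbb{I}:=\begin{cases}\frac12\Z,&\ell\text{ odd},\\ \Z,&\ell=2.\end{cases}
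\end{align*}
The form $\vartheta$ has weight 1 and a quadratic character $\chi$, on $\Gamma_0(4)$ or $\Gamma_0(9)$. It has no zeros on $\mathbb{H}$, and it lies in $1+q\Z[[q]]$. For odd $\ell$ we take $\vartheta^{1/2}:=\theta$, which defines $\lambda^j$ for $j\in\mathbb{I}$.

Let $\Gamma':=\Gamma(N)\cap\Gamma_0(\ell)$. Then $\lambda^j$ has weight 0 on $\Gamma'$, with the character $\left(\frac d\ell\right)^{2j}$. It is standard that $U$ preserves the forms of weight 0 on $\Gamma'$ with a given such character, and that
\begin{align*}
U\big(g(\ell\tau)h(\tau)\big)=g\cdot Uh,\qquad \ell\cdot Uh=\sum_{b=0}^{\ell-1}h(\tau_b),\quad\text{where }\tau_b:=\frac{\tau+Nb}{\ell}.
\end{align*}
Our generating functions are the weight 0 functions
\begin{align}
L_\alpha:=\vartheta^{-k}U^\alpha f,\qquad\text{which satisfy}\quad L_{\alpha}=U(\lambda^{-k}L_{\alpha-1}).\label{Ldef}
\end{align}
The next two lemmas control their behavior at the cusps.

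\begin{lemma}\label{cusps}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(\ell^{2\alpha})$, and let $\gamma'=\left(\begin{smallmatrix}a&b/\ell^\alpha\\c\ell^\alpha&d\end{smallmatrix}\right)$. Then $(U^\alpha f)|\gamma=U^\alpha(f|\gamma')$.
\end{lemma}

\begin{proof}
Let $B_r=\left(\begin{smallmatrix}1&Nr\\0&\ell^\alpha\end{smallmatrix}\right)$, so that $U^\alpha f$ is the mean of $f(B_r\tau)$ over $0\le r<\ell^\alpha$. The matrix
\begin{align*}
\gamma_r:=B_r\gamma B_r^{-1}=\begin{pmatrix}a+Nrc&\big(b+Nr(d-a)-N^2r^2c\big)/\ell^\alpha\\ c\ell^\alpha&d-Nrc\end{pmatrix}
\end{align*}
is integral and congruent to $\gamma'$ modulo $N\ell^\alpha$. Its automorphy factor at $B_r\tau$ is $c\tau+d$. So any form $F$ of integral weight $w$ on $\Gamma(N\ell^\alpha)$ satisfies
\begin{align}
F(B_r\gamma\tau)=(c\tau+d)^w(F|\gamma')(B_r\tau).\label{move}
\end{align}
The same identity holds for $F=\theta(\ell^\alpha\tau)$ and $w=\frac12$. Indeed, the left side is $\theta(\gamma\tau)$, the right side is $(c\tau+d)^{1/2}(\theta|\gamma)(\tau+Nr)$, and $\theta|\gamma$ has period 4. Hence (\ref{move}) holds for $f$, and we average over $r$.
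\end{proof}

Let $\cO$ be the valuation ring of $v$ in $K:=\Q(\zeta_N)$. Its maximal ideal is $\ell\cO$. The following is Sturm's argument \cite{Sturm}.

\begin{lemma}\label{valence}
Let $g\not\equiv0$ be a form of weight $w$ on $\Gamma(N)$ with coefficients in $\cO$. The mean order of the reductions of its conjugates is at most $w/12$.
\end{lemma}

\begin{proof}
Let $n$ be the index of $\Gamma(N)$. The function $\Delta^{-2wn}\prod_\gamma(g|\gamma)^{24}$ is a polynomial in Klein's invariant $J$. By Theorem \ref{qexp} this polynomial is integral and has nonzero reduction. The reduction of the function therefore has order at most 0.
\end{proof}

\subsection{The Modular Equations}

Let $\cA$ be the ring of forms of weight 0 on $\Gamma(N)$ with coefficients in $\cO$. Our first equation is a classical multiplier equation.

\begin{theorem}\label{mult}
Let $u:=\chi(\ell)\ell\lambda$ and $u_b:=\vartheta(\tau_b)/\vartheta(\tau)$. Then
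\begin{align}
\Phi(X):=(X-u)\prod_{b=0}^{\ell-1}(X-u_b)=X^{\ell+1}-HX+\ell\varepsilon+\ell X^2S(X),\label{Phi}
\end{align}
where $H\in\cA$ satisfies $H\equiv\vartheta^{1-\ell}$, $\varepsilon$ is a unit of $\cA$, and $S\in\cA[X]$ has degree at most $\ell-2$.
\end{theorem}

\begin{proof}
The double coset $\Gamma(N)\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)\Gamma(N)$ has the coset representatives $\left(\begin{smallmatrix}\ell&0\\0&1\end{smallmatrix}\right)$ and $\sigma\left(\begin{smallmatrix}1&Nb\\0&\ell\end{smallmatrix}\right)$, where $\sigma\in\SL(2,\Z)$ is congruent to $\mathrm{diag}(\ell,\ell^{-1})$ modulo $N$. So $u$ and the $u_b$ are the functions $u|\gamma$ for $\gamma\in\Gamma'\backslash\Gamma(N)$. The coefficients of $\Phi$ are therefore forms on $\Gamma(N)$, and they lie in $\Z[[q]]$.

Since $\zeta_\ell\equiv1$, we have $u_b\equiv\vartheta(\tau/\ell)/\vartheta(\tau)$ for every $b$. Hence $\Phi\equiv X(X^\ell-\vartheta^{1-\ell})$. Finally, $\varepsilon=\pm\lambda\prod_b u_b$ has no zeros on $\mathbb{H}$ and has constant term $\pm1$.
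\end{proof}

The form $E:=H\vartheta^{\ell-1}$ has weight $\ell-1$, and $E\equiv1$. Its reduction is thus the Hasse invariant, whose expansion at every cusp is 1 \cite[\S2.0]{Katz}. The ring $\cA/\ell\cA$ is the coordinate ring of the smooth affine curve $\mathrm{Y}(N)$ over $\cO/\ell\cO$, on which $\vartheta$ is invertible. By Igusa's theorem \cite[Theorem 12.4.3]{KM}, the Hasse invariant has simple zeros on this curve. We record these two facts:
\begin{align}
E|\gamma\equiv1\ \text{ for all }\gamma\in\SL(2,\Z),\qquad\text{and}\qquad\cA/(\ell,H)\text{ has no nonzero nilpotents.}\label{igusa}
\end{align}

Our second equation concerns the function $y$ of the Introduction. It is used only in Section 5.

\begin{theorem}\label{yeq}
Let $\nu:=\ell(\ell-1)$. There is a polynomial $P(X,Y)=X^\nu+\sum_{j<\nu}P_j(Y)X^j\in\Z[X,Y]$ such that
\begin{align*}
P\big(y(\tau),y(\ell\tau)\big)=0,\qquad P\equiv(X^\ell-Y)^{\ell-1}\pmod\ell.
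\end{align*}
\end{theorem}

\begin{proof}
By Ligozat's formula, $\Delta(\ell^s\tau)/\Delta(\ell^{s-1}\tau)$ vanishes at the cusp $\infty$ of $\mathrm{X}_0(\ell^s)$ and has a pole at every other cusp. After rescaling $\tau$ we may take $s=1$. Then $Y:=y(\ell\tau)=q^\nu+\cdots$ has degree $\nu$ on $\mathrm{X}_0(\ell^2)$, and $y$ is finite wherever $Y$ is. So the characteristic polynomial $P$ of $y$ over $\Q(Y)$ lies in $\Q[X,Y]$.

Because $\infty$ is the only zero of $Y$, $P$ is also the characteristic polynomial of multiplication by $y$ on $\Z[[q]]$, which is free of rank $\nu$ over $\Z[[Y]]$. Hence $P\in\Z[X,Y]$. Modulo $\ell$ we have $y^\ell=Y$, and $X^\ell-Y$ is irreducible over $\mathbb{F}_\ell((Y))$. So $P$ reduces to a power of $X^\ell-Y$.
\end{proof}

\section{Algebra Structure}

\subsection{Localized Ring}

We localize $\cA$ at the powers of $H$, and keep track of how fast the denominators grow with the power of $\ell$. Let $\cQ$ be the $\ell$-adic completion of $\cO((q^{1/N}))$. It is a discrete valuation ring with uniformizer $\ell$, on which $U$ acts continuously, and $\cA\cap\ell\cQ=\ell\cA$. For odd $\ell$, let $H^{1/2}\in\cQ$ be the square root congruent to $\theta^{1-\ell}$.

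\begin{definition}
For $\delta\in\mathbb{I}$, $x\in\mathbb{R}$ and $\mu>0$, let $\cV_\delta(x,\mu)$ be the set of all sums
\begin{align}
h=\sum_{m\ge m_0}\ell^ma_mH^{-j_m},\qquad m_0\in\Z,\quad a_m\in\cA,\quad j_m\in\delta+\Z,\quad(\ell-1)j_m\le x+m\mu.\label{Vdef}
\end{align}
\end{definition}

Since $H\in\cA$, two terms with the same $m$ can be put over a common denominator. So $\cV_\delta(x,\mu)$ is an $\cA$-module, and
\begin{align*}
\ell\cdot\cV_\delta(x,\mu)=\cV_\delta(x-\mu,\mu),\qquad\cV_\delta(x,\mu)\cdot\cV_{\delta'}(x',\mu)\subseteq\cV_{\delta+\delta'}(x+x',\mu).
\end{align*}

If $m_0<v(h)$, then $\ell\mid a_{m_0}$, and the first term of (\ref{Vdef}) can be absorbed into the second. Therefore, for $h\neq0$,
\begin{align}
\text{we may always take }m_0=v(h).\label{start}
\end{align}
It follows that $\cV_\delta(x,\mu)$ is closed under $\ell$-adically convergent sums. It also follows that $\cQ\cap\cV_\delta(x,\mu)\subseteq\cV_\delta(x,\mu')$ for $\mu'\ge\mu$.

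\begin{lemma}\label{integral}
Let $h\in\cQ\cap\cV_\delta(x',\mu)$ for some $x'$. Suppose that
\begin{align}
h^n+C_1h^{n-1}+\dots+C_n=0,\qquad C_r\in\cQ\cap\cV_{r\delta}(rx,\mu).\label{monic}
\end{align}
Then $h\in\cV_\delta(x,\mu)$.
\end{lemma}

\begin{proof}
Write $h$ as in (\ref{Vdef}), with $m_0=0$ and with $x'$ in place of $x$. Call $m$ \emph{bad} if $(\ell-1)j_m>x+m\mu$. We treat $m=0,1,2,\dots$ in turn. As long as $m$ is bad and $a_m=Ha'+\ell a''$ with $a',a''\in\cA$, we replace the $m$th term by $\ell^ma'H^{1-j_m}$, and absorb $\ell^{m+1}a''H^{-j_m}$ into the next term. This preserves the bound with $x'$. We may thus assume that $a_m\notin(\ell,H)$ for every bad $m$.

Suppose that a bad index exists. Choose $\mu'>\mu$ so close to $\mu$ that
\begin{align*}
d:=\max_m\big((\ell-1)j_m-m\mu'\big)>x.
\end{align*}
The maximum exists because $\mu'>\mu$. Let $m$ be the first index which attains it. Then $m$ is bad.

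Multiply out (\ref{monic}). Every term has the form $\ell^iaH^{-j}$, with $a\in\cA$, $j\in n\delta+\Z$ and $(\ell-1)j\le nd+i\mu'$. The inequality is strict if the term involves some $C_r$, or a term of $h$ with index below $m$. So among the terms with $i\le mn$, all except $\ell^{mn}a_m^nH^{-nj_m}$ have $j<nj_m$. Multiplying by $H^{nj_m}$, we obtain
\begin{align*}
\ell^{mn}a_m^n+Hb\in\ell^{mn+1}\cQ\quad\text{for some }b\in\cA.
\end{align*}
Then $\ell^{mn}\mid b$, and so $a_m^n\in(\ell,H)$. By (\ref{igusa}) we have $a_m\in(\ell,H)$, a contradiction.
\end{proof}

\subsection{Roots of the Modular Equation}

Put
\begin{align*}
\Lambda:=\ell^2-1,\qquad\cR:=\cQ\cap\cV_0(0,\Lambda/\ell).
\end{align*}
Then $\cR$ is a closed subring of $\cQ$. It contains $\cA$, as well as
\begin{align*}
Y_1:=\ell/H\quad\text{and}\quad Y_2:=\ell^\ell/H^{\ell+1}.
\end{align*}
If $r\in\cR$ and $r\equiv1$, then the binomial series shows that $r^j\in\cR$ for all $j\in\mathbb{I}$.

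\begin{lemma}\label{canonical}
The function $z:=H\lambda$ lies in $\cR$, and $z\equiv1$. Consequently, for $j\in\mathbb{I}$,
\begin{align}
\lambda^j=z^jH^{-j}\in\cQ\cap\cV_j\big((\ell-1)j,\Lambda/\ell\big).\label{lam}
\end{align}
Moreover, every form $h$ of weight 0 on $\Gamma'$ with coefficients in $K$ lies in $\cV_0(x,\Lambda/\ell)$ for some $x$.
\end{lemma}

\begin{proof}
We have $z\equiv1$ because $\lambda\equiv\vartheta^{\ell-1}$. Put $Z:=\chi(\ell)z$, so that $u=Y_1Z$. Dividing the equation $\Phi(u)=0$ by $\ell$ gives
\begin{align*}
Z=\varepsilon+(Y_1Z)^2S(Y_1Z)+Y_2Z^{\ell+1}.
\end{align*}
As a function of $Z$, the right side is a contraction of $\cQ$ which preserves $\cR$. Its unique fixed point therefore lies in $\cR$.

Differentiating (\ref{Phi}) shows that $-\Phi'(u)/H\in1+Y_1\cR+Y_2\cR$, so this element is a unit of $\cR$. Now let
\begin{align*}
G(X):=\sum_{\gamma\in\Gamma'\backslash\Gamma(N)}(h|\gamma)\frac{\Phi(X)}{X-u|\gamma},\qquad\text{so that}\quad h\cdot\Phi'(u)=G(u).
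\end{align*}
The coefficients of $G$ are forms of weight 0 on $\Gamma(N)$ defined over $K(\zeta_\ell)$. The Galois group of $K(\zeta_\ell)/K$ acts on such forms, and it fixes $h$, $u$ and $\Phi$. After averaging we may assume that $G\in\cA[1/\ell][X]$. Hence $h\in H^{-1}\cR[1/\ell]$.
\end{proof}

We embed the domain $\cQ[\zeta_\ell,q^{1/N\ell}]$ in an algebraic closure of $\cQ[1/\ell]$. There we choose $\xi$ with $\xi^\ell=H$, together with a square root of $\xi$. Let $\overline{\cR}$ be the integral closure of $\cR$ in this field.

\begin{lemma}\label{others}
Each $u_b/\xi$ is a unit of $\overline{\cR}$. For $a\in\cA$, each $a(\tau_b)$ lies in $\overline{\cR}$.
\end{lemma}

\begin{proof}
By (\ref{Phi}), $u_b/\xi$ is a root of the monic polynomial
\begin{align*}
X^{\ell+1}-X+\ell\xi^{-\ell-1}\big(\varepsilon+\xi^2X^2S(\xi X)\big).
\end{align*}
Its coefficients lie in $\overline{\cR}$, because $(\ell\xi^{-\ell-1})^\ell=Y_2$. The product of all the $u_b/\xi$ is $\pm\varepsilon/z$, which is a unit. This proves the first claim.

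By Theorem \ref{qexp}, the conjugates of $a$ lie in $\cA$, so $a$ is integral over $\cO[J]$. By the classical modular equation, $J(\tau_b)$ is integral over $\Z[J]$. This proves the second claim.
\end{proof}

\subsection{Main Lemma}

\begin{lemma}\label{mainlemma}
For all $\delta\in\mathbb{I}$ and $x\in\mathbb{R}$,
\begin{align*}
U\big(\cV_\delta(x,\Lambda)\big)\subseteq\cV_\delta\left(\frac{x+\Lambda}{\ell},\frac{\Lambda}{\ell}\right).
\end{align*}
\end{lemma}

\begin{proof}
We first take $a\in\cA$ and $j\in\delta+\Z$, and consider $T:=\ell\cdot U(a\lambda^j)$. The function $\lambda^{-j}T$ is a form of weight 0 on $\Gamma'$. By Lemma \ref{canonical}, $T\in\cQ\cap\cV_\delta(x',\Lambda/\ell)$ for some $x'$.

On the other hand, $T=\sum_ba(\tau_b)\lambda^j(\tau_b)$, and $\lambda(\tau_b)=1/u_b$. So $\xi^jT\in\overline{\cR}$, by Lemma \ref{others}. Raising to the power $2\ell$, we see that $H^{2j}T^{2\ell}$ is integral over $\cR$. This gives an equation
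\begin{align*}
T^{2\ell n}+\sum_{i=1}^nr_iH^{-2ij}T^{2\ell(n-i)}=0,\qquad r_i\in\cR.
\end{align*}
Here $r_iH^{-2ij}\in\cV_0(2ij(\ell-1),\Lambda/\ell)$. Lemma \ref{integral} now shows that
\begin{align}
\ell\cdot U(a\lambda^j)\in\cV_\delta\left(\frac{(\ell-1)j}{\ell},\frac\Lambda\ell\right).\label{monomial}
\end{align}

Next let $0\neq h\in\cV_\delta(x,\Lambda)$, with first term $\ell^ma_mH^{-j_m}$, where $m=v(h)$. By (\ref{lam}), the difference $h-\ell^ma_m\lambda^{j_m}$ lies in $\cV_\delta(x,\Lambda)$ and has larger valuation. Repeating this step, we can write
\begin{align*}
h=\sum_m\ell^ma_m\lambda^{j_m},\qquad a_m\in\cA,\quad j_m\in\delta+\Z,\quad(\ell-1)j_m\le x+m\Lambda.
\end{align*}
By (\ref{monomial}), $U$ sends the $m$th term into
\begin{align*}
\ell^{m-1}\cdot\cV_\delta\left(\frac{x+m\Lambda}{\ell},\frac\Lambda\ell\right)=\cV_\delta\left(\frac{x+\Lambda}{\ell},\frac\Lambda\ell\right).
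\end{align*}
This module is closed under convergent sums.
\end{proof}

\section{Main Theorem}

The Main Lemma bounds from above the weight in which $U^\alpha f$ appears modulo $\ell$, once its common power of $\ell$ is removed. The cusps bound the same weight from below.

\begin{lemma}\label{lower}
Let $\alpha\ge1$ and $m=v(U^\alpha f)<\infty$. Suppose that $g\equiv\ell^{-m}U^\alpha f$, where $g$ is a form on $\Gamma(N)$ of $\alpha$-admissible weight $w$, with coefficients in $\cO$. Then, up to signs and a permutation, the conjugates $g|\gamma$ are congruent to the series $\ell^{-m}U^\alpha(f|\gamma)$. In particular, $w\ge12\kappa_\alpha$.
\end{lemma}

\begin{proof}
Put $F:=\ell^{-m}U^\alpha f$. By (\ref{Ldef}), $F^2$ is a form on $\Gamma'$. Since $\ell-1$ divides $2w-2k$, there are $i,i'\ge0$ such that $g^2E^i$ and $F^2E^{i'}$ have the same weight. These two forms are congruent. By Theorem \ref{qexp} and (\ref{igusa}), we have $g|\gamma\equiv\pm F|\gamma$ for $\gamma\in\Gamma(\ell^{2\alpha})$.

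This group maps onto $\SL(2,\Z/N\Z)$, and the map $\gamma\mapsto\gamma'$ of Lemma \ref{cusps} induces a permutation of $\SL(2,\Z/N\Z)$. This gives the first claim. The second follows from Lemma \ref{valence}, because reduction cannot decrease the order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis on $w_\alpha$ is used only through the following consequence of Lemma \ref{lower}:
\begin{align}
\text{no form $g$ as in Lemma \ref{lower} has weight less than $w_\alpha$.}\label{star}
\end{align}
Each $x_\alpha$ is $\alpha$-admissible and $k(\ell+1)\in\Z$, so $D_\alpha$ is an integer. Put
\begin{align*}
e_\alpha:=\left\lfloor\frac{D_\alpha-1}{\ell+1}\right\rfloor,\qquad M_\alpha:=\ell^{-e_1-\dots-e_\alpha}L_\alpha.
\end{align*}
We prove by induction that
\begin{align}
M_\alpha\in\cQ\cap\cV_{-\alpha k}(x_\alpha-k,\Lambda).\label{induct}
\end{align}
The theorem is the assertion that $M_\alpha\in\cQ$. For $\alpha=0$, (\ref{induct}) holds because $L_0\in\cA$.

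Assume (\ref{induct}) for $\alpha-1$. By (\ref{lam}) we have $\lambda^{-k}M_{\alpha-1}\in\cV_{-\alpha k}(x_{\alpha-1}-k\ell,\Lambda)$. By (\ref{Ldef}) and the Main Lemma,
\begin{align*}
M_\alpha\in\cV_{-\alpha k}(X-k,\Lambda/\ell),\qquad X:=\frac{x_{\alpha-1}+(e_\alpha+1)\Lambda}{\ell}.
\end{align*}
Let $r:=D_\alpha-(\ell+1)e_\alpha$, so that $1\le r\le\ell+1$. Substituting $x_{\alpha-1}=\ell w_\alpha-(\ell-1)D_\alpha$, we find
\begin{align}
X=w_\alpha+\frac{(\ell-1)(\ell+1-r)}{\ell}.\label{X}
\end{align}

We may suppose that $M_\alpha\neq0$. Expand $M_\alpha$ as in (\ref{Vdef}), beginning at $m_0=v(M_\alpha)$. The numbers $W_m:=k+(\ell-1)j_m$ are $\alpha$-admissible, and $W_m\le X+m\Lambda/\ell$. Since $H^{-j}\equiv\vartheta^{(\ell-1)j}$, we have
\begin{align*}
\ell^{-v(U^\alpha f)}U^\alpha f=\ell^{-m_0}\vartheta^kM_\alpha\equiv a_{m_0}\vartheta^{W_{m_0}}.
\end{align*}
The right side is a form of weight $W_{m_0}$ on $\Gamma(N)$. If $m_0\le-1$, then (\ref{X}) gives $W_{m_0}\le X-\Lambda/\ell<w_\alpha$, which contradicts (\ref{star}). So $M_\alpha\in\cQ$.

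Finally, (\ref{X}) gives $X\le w_\alpha+\ell-1$, with equality only if $r=1$. By the definition of $x_\alpha$, we have $X<x_\alpha+\ell-1$ in all cases. So $W_m<x_\alpha+m\Lambda+\ell-1$ for $m\ge0$. Both $W_m$ and $x_\alpha+m\Lambda$ are $\alpha$-admissible, and therefore $W_m\le x_\alpha+m\Lambda$. This proves (\ref{induct}).
\end{proof}

Table \ref{tab} collects the data for our applications. In each row $D_{\alpha+2}=D_\alpha$ for $\alpha\ge3$, and the sums $e_1+\dots+e_\alpha$ are the exponents claimed in the Introduction. It remains only to justify the values of $w_\alpha$.

\begin{table}[hbt]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c|c|c}
&$\ell$&$k$&$w_\alpha$, $\alpha$ odd&$w_\alpha$, $\alpha$ even&$D_1,D_2,D_3,D_4$&$e_1,e_2,e_3,e_4$\\\hline
$p_{2\ell-10}$&$\ell$&$5-\ell$&$\ell+3$&$\ell+3$&$\ell+5,\ \ell+3,\ \ell+3,\ \ell+3$&$1,1,1,1$\\
$b_\ell$&$\ell$&$3-\frac\ell2$&$\ell+\frac32$&$\frac\ell2+2$&$\ell+3,\ \frac{\ell+3}2,\ \ell+2,\ \frac{\ell+1}2$&$1,0,1,0$\\
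$c$&5&$\frac32$&$\frac{15}2$&$\frac{19}2$&$9,\ 10,\ 7,\ 9$&$1,1,1,1$\\
$p$&5&$-\frac12$&$\frac{19}2$&$\frac{23}2$&$12,\ 12,\ 9,\ 12$&$1,1,1,1$\\
$p$&7&$-\frac12$&$\frac{17}2$&$\frac{23}2$&$10,\ 12,\ 8,\ 12$&$1,1,0,1$\\
$p$&11&$-\frac12$&$\frac{29}2$&$\frac{39}2$&$16,\ 20,\ 14,\ 20$&$1,1,1,1$\\
$c\phi_2$&5&$-\frac12$&$\frac{19}2$&$\frac{15}2$&$12,\ 7,\ 9,\ 7$&$1,1,1,1$
\end{tabular}
\medskip
\caption{Data for Theorem \ref{main}.}\label{tab}
\end{table}

In each case, the exponents listed below show that no conjugate of $f$ has a constant term, or a negative exponent whose numerator is divisible by $\ell$. So every $U^\alpha(f|\gamma)$ with $\alpha\ge1$ has positive order. We also use the fact that $\ell^2\equiv1\pmod{24}$.

\begin{proof}[Proof of Corollary \ref{new}]
(1) Take $f=\eta^{10-2\ell}$. Every conjugate has exponents in $\frac{5-\ell}{12}+\Z_{\ge0}$. This class is $\frac56+\Z$ if $\ell\equiv7\pmod{12}$, and $\frac12+\Z$ if $\ell\equiv11\pmod{12}$. In both cases it is preserved by $U$. So $12\kappa_\alpha\ge6$, and $w_\alpha=\ell+3$ is allowed.

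(2) Take $f=\eta(\tau)^{18-\ell}\eta(2\tau)^{-12}$. One third of the conjugates have exponents in $-\frac{\ell+6}{24}+\Z_{\ge0}$. The others have exponents in $\frac{12-\ell}{24}+\frac12\Z_{\ge0}$, and for odd $\alpha$ their images under $U^\alpha$ have order at least $\frac{11}{24}$. Hence $12\kappa_\alpha>\frac{11}3>\frac52$ for odd $\alpha$, while $12\kappa_\alpha>0>k$ for even $\alpha$. These bounds allow the values in the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
(1) Take $f=(2E_2(2\tau)-E_2(\tau))/\eta(2\tau)$. One third of the conjugates have exponents in $-\frac1{12}+\Z_{\ge0}$, and the others in $-\frac1{48}+\frac12\Z_{\ge0}$. Hence
\begin{align*}
12\kappa_\alpha\ge4\cdot\tfrac7{12}+8\cdot\tfrac{19}{48}=\tfrac{11}2\quad(\alpha\text{ odd}),\qquad
12\kappa_\alpha\ge4\cdot\tfrac{11}{12}+8\cdot\tfrac{23}{48}=\tfrac{15}2\quad(\alpha\text{ even}).
\end{align*}

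(2) Take $f=1/\eta$. Then $12\kappa_\alpha\ge\frac{24-\ell}2$ for odd $\alpha$, and $12\kappa_\alpha\ge\frac{23}2$ for even $\alpha$.

(3) Take $f=\theta/\eta^2=\sum c\phi_2(n)q^{n-1/12}$. The exponents of every conjugate lie in $\{-\frac1{12},\frac16\}+\Z_{\ge0}$. For odd $\alpha$, those of $U^\alpha(f|\gamma)$ lie in $\{\frac7{12},\frac56\}+\Z_{\ge0}$. So $12\kappa_\alpha\ge7$, and $w_\alpha=\frac{19}2$ is allowed.

For even $\alpha$ they lie in $\{\frac16,\frac{11}{12}\}+\Z_{\ge0}$, and we verify (\ref{star}) directly for $w_\alpha=\frac{15}2$. Since $\kappa_\alpha>0$, we need only exclude a form $g$ of weight $\frac72$. All orders now refer to reductions.

The conjugates of $f$ under $\Gamma_0(4)$ are multiples of $f$. So by Lemma \ref{lower}, one sixth of the conjugates of $g$, including $g$ itself, have order at least $\frac{11}{12}$. The rest have order at least $\frac16$. The mean of these bounds is $\frac7{24}$, so Lemma \ref{valence} forces equality in all of them. Thus $g$ has order $\frac{11}{12}$, and some conjugate $g_1$ has order $\frac16$.

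The Wronskian $g\cdot q\frac{d}{dq}g_1-g_1\cdot q\frac{d}{dq}g$ is a form of weight 9. Its reduction is nonzero, since $\frac{11}{12}-\frac16$ is prime to 5. Each of its conjugates is the Wronskian of two conjugates of $g$, and so has order at least $\frac16+\frac{11}{12}>\frac9{12}$. This contradicts Lemma \ref{valence}.
\end{proof}

\section{Initial Relations}

We now prove Theorem \ref{decide}, with $f$ and $\Gamma$ as in (\ref{Gamma}). As in Watson's method, finitely many initial relations and a modular equation control the whole matrix of $U$. Watson then checks divisibility one entry at a time, a test which can fail for a true family. We check it on the Fredholm determinant, where the test is exact.

\subsection{Preliminaries}

Let $\cM_f$ be the smallest $\Q[y]$-module which contains $f$ and is closed under $U$. It is spanned over $\Q$ by the series
\begin{align*}
y^{m_r}U\big(\cdots y^{m_1}U(y^{m_0}f)\big)=U^r\big(f(\tau)y(\tau)^{m_0}\cdots y(\ell^r\tau)^{m_r}\big).
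\end{align*}
So $f$ has stable rate $\beta$ exactly when every element of $\cM_f$ has rate $\beta$.

\begin{lemma}\label{module}
The module $\cM_f$ is free of finite rank over $\Q[y]$, and a basis can be computed.
\end{lemma}

\begin{proof}
On the modular curve of $\Gamma$, the zeros of $y$ are the cusps $\gamma\infty$ with $\gamma\in\Gamma_0(\ell^s)$. Its poles are the remaining cusps. Choose $n_0\ge0$ such that $\ord(f|\gamma)\ge-n_0$ for all $\gamma\in\Gamma_0(\ell^s)$. Let $\cM$ be the space of forms of weight $k$ on $\Gamma$, with rational coefficients, which satisfy the same bound.

The space $f^{-1}\cM\otimes\mathbb{C}$ lies in a fractional ideal of the coordinate ring of the affine curve $y\neq\infty$. That ring is finite over $\mathbb{C}[y]$. So $\cM$ is finitely generated over $\Q[y]$.

The operator $U$ preserves the forms of weight $k$ on $\Gamma$. This is standard for $k\in\Z$. For $k\notin\Z$ it follows from $Ug=\theta\cdot U(g/\theta(\ell\tau))$, since $\theta(\ell\tau)/\theta(\tau)$ is invariant under $\Gamma_1(4\ell)$.

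For $\gamma\in\Gamma_0(\ell^s)$, the first column of $\left(\begin{smallmatrix}1&Nb\\0&\ell\end{smallmatrix}\right)\gamma$ is primitive. This matrix therefore equals $\gamma_b\left(\begin{smallmatrix}1&*\\0&\ell\end{smallmatrix}\right)$ with $\gamma_b\in\Gamma_0(\ell^s)$. Hence $\ord((Ug)|\gamma)\ge-n_0/\ell$ for $g\in\cM$, and $U\cM\subseteq\cM$. So $\cM_f\subseteq\cM$ is finitely generated and torsion-free, and hence free.

Theorem \ref{yeq} gives the recurrence
\begin{align}
U(y^{i+\nu}g)=-\sum_{j<\nu}P_j(y)\cdot U(y^{i+j}g).\label{rec}
\end{align}
A module with generators $g_1,\dots,g_r$ is thus closed under $U$ if it contains the $U(y^ig_t)$ with $0\le i<\nu$ and $1\le t\le r$. We begin with $\Q[y]f$, and adjoin these elements until the module stops growing. This must happen, since $\cM$ is Noetherian. Each step is linear algebra over $\Q[y]$ within the function field of the modular curve, which is a computable finite extension of $\Q(y)$.
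\end{proof}

Fix a basis $g_1,\dots,g_r$ of $\cM_f$ with integer coefficients, and write
\begin{align}
U(y^ig_t)=\sum_{i',t'}h(i,t,i',t')\,y^{i'}g_{t'}.\label{matrix}
\end{align}
The $r\nu$ identities with $i<\nu$ are our initial relations. Put $\rho:=1/\deg_YP$.

\begin{lemma}\label{growth}
There is a computable constant $C$ such that $v\big(h(i,t,i',t')\big)\ge\rho(i'-i/\ell)-C$ for all indices.
\end{lemma}

\begin{proof}
Choose $C$ so that the bound holds in the initial relations. Let $aY^n$ be a term of $P_j$. If $\ell\nmid a$, then $n=(\nu-j)/\ell$ by Theorem \ref{yeq}. If $\ell\mid a$, then $v(a)\ge1\ge\rho n$. In both cases $v(a)\ge\rho\big(n-(\nu-j)/\ell\big)$. The bound now follows from (\ref{rec}) by induction on $i$.
\end{proof}

Let $\mathcal{B}$ be the $\Q_\ell$-Banach space with orthonormal basis $\ell^{\lceil\rho i\rceil}y^ig_t$. It contains $\cM_f$ as a dense subset. In this basis, every entry in the column of $U$ with index $(i,t)$ has valuation at least
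\begin{align}
\rho i(1-1/\ell)-C-1.\label{column}
\end{align}
So $U$ extends to a completely continuous operator on $\mathcal{B}$. Taking $q$-expansions is continuous on $\mathcal{B}$ and commutes with $U$. For $g\in\mathcal{B}$, we let $v(g)$ denote the valuation of its $q$-expansion.

\begin{lemma}\label{inject}
A nonzero element of $\mathcal{B}$ has a nonzero $q$-expansion.
\end{lemma}

\begin{proof}
Write $g=\sum_tG_t(y)g_t$ with $G_t\in\Q_\ell[[y]]$. For $\gamma\in\Gamma_0(\ell^s)$ we have $y|\gamma=y$, and we put $g|\gamma:=\sum_tG_t(y)(g_t|\gamma)$. By Theorem \ref{qexp}, $v(g|\gamma)=v(g)$ on $\cM_f$. By continuity the same holds on $\mathcal{B}$. So if the $q$-expansion of $g$ vanishes, then so does its expansion at every zero of $y$.

The functions $g_t/f$ have rational coefficients, so they are linearly independent over $F(y)$ for any field $F$ of characteristic 0. Take $F$ to be a sufficiently large finite extension of $\Q_\ell$. The function field of the curve over $F$, tensored over $F(y)$ with $F((y))$, is the product of its completions at the zeros of $y$. The $g_t/f$ are therefore independent over $F((y))$ in this product, and every $G_t$ is zero.
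\end{proof}

\subsection{Computing the Initial Cases}

We use Serre's theory of completely continuous operators \cite[\S\S5--7]{Serre2}. For such an operator, the series
\begin{align*}
\det(1-XU)=\sum_{n\ge0}d_nX^n\qquad\text{and}\qquad\det(1-XU)\cdot(1-XU)^{-1}=\sum_{n\ge0}R_nX^n
\end{align*}
are entire. The reciprocal zeros of the determinant are the nonzero eigenvalues. Any finite Galois-stable set of these has a finite-dimensional generalized eigenspace, with a closed $U$-stable complement on which the remaining eigenvalues occur.

By definition,
\begin{align}
U^n=R_n-d_1U^{n-1}-\dots-d_n.\label{resolvent}
\end{align}
The number $(-1)^nd_n$ is the sum of the principal $n\times n$ minors of $U$. By Cramer's rule, applied to finite truncations, each entry of $R_n$ is also a convergent signed sum of $n\times n$ minors. Let $\pi(n)$ be the sum of the $n$ smallest numbers (\ref{column}), where each value of $i$ is counted $r$ times. Then $d_n$ and the entries of $R_n$ have valuation at least $\pi(n)$, and $\pi(n)$ grows quadratically.

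\begin{theorem}\label{criterion}
The form $f$ has stable rate $\beta$ if and only if $v(d_n)\ge\beta n$ for all $n$.
\end{theorem}

\begin{proof}
Suppose that $v(d_n)\ge\beta n$ for all $n$, and let $g\in\mathcal{B}$. Since $\sum R_nX^n$ is entire, there is a constant $C'$ with $v(R_ng)\ge\beta n-C'$ for all $n$. By (\ref{resolvent}) and induction, $v(U^ng)\ge\beta n-C'$. So $g$ has rate $\beta$.

Suppose instead that $v(d_n)<\beta n$ for some $n$. The Newton polygon then shows that $U$ has eigenvalues of valuation less than $\beta$. They are finite in number, and we let $\sigma<\beta$ be the largest of their valuations. Write
\begin{align}
\mathcal{B}=\mathcal{B}'\oplus\mathcal{B}'',\label{split}
\end{align}
where $\mathcal{B}'\neq0$ is their generalized eigenspace. By density, some $g\in\cM_f$ decomposes as $g'+g''$ with $g'\neq0$.

The first paragraph, applied to $\mathcal{B}''$, shows that $g''$ has rate $\beta$. By Lemma \ref{inject}, $v$ defines a norm on the finite-dimensional space $\mathcal{B}'$. The eigenvalues of $U^{-1}$ on this space have valuation at least $-\sigma$, so $v(U^ng')\le\sigma n+O(1)$. Hence $g$ does not have rate $\beta$.
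\end{proof}

\begin{proof}[Proof of Theorem \ref{decide}]
Compute a basis of $\cM_f$, the initial relations, and the constant $C$. The condition $v(d_n)\ge\beta n$ is automatic once $\pi(n)\ge\beta n$, which leaves an explicit finite set of $n$. For each of these, (\ref{column}) shows that all but an explicit finite set of principal minors have valuation at least $\beta n$. The remaining minors are rational numbers, which we compute from (\ref{rec}) and (\ref{matrix}). So Theorem \ref{criterion} decides whether $f$ has stable rate $\beta$.

Suppose that it does, and put $g:=Uf\in\cM_f$. From $\pi(n)$ and the coordinates of $g$, compute $A\ge1$ such that
\begin{align*}
v(R_ng)\ge\beta(n+1)+\beta_0\quad\text{for all }n\ge A.
\end{align*}
If (\ref{family}) holds for $1\le\alpha\le A$, then (\ref{resolvent}) applied to $g$ gives it for all $\alpha$, by induction. Each of the first $A$ cases is a congruence for a single form on $\Gamma$. After multiplying by a power of $\Delta$, and by $\theta$ if $k\notin\Z$, we decide it with Sturm's bound \cite{Sturm}.
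\end{proof}

\section{Limits of the Two Methods}

In Theorem \ref{main} the curve enters only through a mean order of vanishing. In Theorem \ref{decide} it affects only the size of the computation. Neither the genus nor the cusp count obstructs a proof. There are, however, two real limitations.

First, Theorem \ref{main} gives only a lower bound, which is useful when the orders at the cusps are large. For $\eta(2\tau)/\eta(\tau)$ and $\ell=5$, the exponents give only $12\kappa_\alpha\ge4$, and this yields no growth. Yet R\o dseth \cite{Rodseth} proved a family for this function. For such cases one must turn to Theorem \ref{decide}, about whose running time we make no claim.

Second, Theorem \ref{decide} does not settle a family whose rate is not stable. The proof of Theorem \ref{criterion} shows exactly what is missing. In that case $f$ has rate $\beta$ if and only if its component in the space $\mathcal{B}'$ of (\ref{split}) is zero. This is the exact vanishing of finitely many $\ell$-adic numbers, which a computation to finite precision can refute but cannot confirm. We do not know whether it is decidable in general.

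\begin{thebibliography}{99}

\bibitem{Atkin} A.O.L. Atkin, ``Proof of a Conjecture of Ramanujan,'' \textit{Glasgow Math. J.} 8 (1967).

\bibitem{Atkin2} A.O.L. Atkin, ``Ramanujan Congruences for $p_{-k}(n)$,'' \textit{Canad. J. Math.} 20 (1968).

\bibitem{BS} K. Banerjee, N.A. Smoot, ``On a Problem of Gordon and Hughes: The 11-adic Properties of Meromorphic Modular Functions on $\mathrm{X}_0(22)$,'' arXiv:2611.09681.

\bibitem{BLMT} E. Belmont, H. Lee, A. Musat, S. Trebat-Leder, ``$\ell$-adic Properties of Partition Functions,'' \textit{Monatsh. Math.} 173 (2014).

\bibitem{BW} M. Boylan, J.J. Webb, ``The Partition Function Modulo Prime Powers,'' \textit{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{Calegari} F. Calegari, ``Congruences Between Modular Forms,'' Arizona Winter School notes (2013).

\bibitem{Coleman} R.F. Coleman, ``$p$-adic Banach Spaces and Families of Modular Forms,'' \textit{Invent. Math.} 127 (1997).

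\bibitem{DR} P. Deligne, M. Rapoport, ``Les sch\'emas de modules de courbes elliptiques,'' Lecture Notes in Math. 349, Springer (1973).

\bibitem{Dwork} B. Dwork, ``The $U_p$ Operator of Atkin on Modular Functions of Level 2 with Growth Conditions,'' Lecture Notes in Math. 350, Springer (1973).

\bibitem{FKO} A. Folsom, Z.A. Kent, K. Ono, ``$\ell$-adic Properties of the Partition Function,'' with an appendix by N. Ramsey, \textit{Adv. Math.} 229 (2012).

\bibitem{Gordon} B. Gordon, ``Ramanujan Congruences for $p_{-k}$ (mod $11^r$),'' \textit{Glasgow Math. J.} 24 (1983).

\bibitem{Hughes} K. Hughes, ``Ramanujan Congruences for $p_{-k}(n)$ Modulo Powers of 17,'' \textit{Canad. J. Math.} 43 (1991).

\bibitem{Katz} N.M. Katz, ``$p$-adic Properties of Modular Schemes and Modular Forms,'' Lecture Notes in Math. 350, Springer (1973).

\bibitem{KM} N.M. Katz, B. Mazur, \textit{Arithmetic Moduli of Elliptic Curves}, Princeton University Press (1985).

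\bibitem{Lauder} A.G.B. Lauder, ``Computations with Classical and $p$-adic Modular Forms,'' \textit{LMS J. Comput. Math.} 14 (2011).

\bibitem{PR} P. Paule, C.-S. Radu, ``The Andrews--Sellers Family of Partition Congruences,'' \textit{Adv. Math.} 230 (2012).

\bibitem{Rodseth} \O. R\o dseth, ``Congruence Properties of the Partition Functions $q(n)$ and $q_0(n)$,'' \textit{\AA rbok Univ. Bergen Mat.-Natur. Ser.} (1969).

\bibitem{Serre2} J.-P. Serre, ``Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques,'' \textit{Publ. Math. IH\'ES} 12 (1962).

\bibitem{Serre} J.-P. Serre, ``Formes modulaires et fonctions z\^eta $p$-adiques,'' Lecture Notes in Math. 350, Springer (1973).

\bibitem{Smoot} N.A. Smoot, ``A Single-Variable Proof of the Omega SPT Congruence Family Over Powers of 5,'' arXiv preprint (2020).

\bibitem{Smoot2} N.A. Smoot, ``On the Classification of Modular Congruence Families,'' arXiv:2403.10681.

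\bibitem{Sturm} J. Sturm, ``On the Congruence of Modular Forms,'' Lecture Notes in Math. 1240, Springer (1987).

\bibitem{Wan} D. Wan, ``Dimension Variation of Classical and $p$-adic Modular Forms,'' \textit{Invent. Math.} 133 (1998).

\bibitem{WY} L. Wang, Y. Yang, ``The Smallest Parts Function Associated with $\omega(q)$,'' arXiv preprint (2018).

\bibitem{Watson} G.N. Watson, ``Ramanujans Vermutung \"uber Zerf\"allungsanzahlen,'' \textit{J. Reine Angew. Math.} 179 (1938).

\bibitem{pre1} ``An $\ell$-adic Approach to Ramanujan's Partition Congruences I,'' arXiv:2612.27762.

\bibitem{pre2} ``Divisibility of Fourier Coefficients and the $U_p$-Operator on Weakly Holomorphic Modular Forms,'' arXiv:2612.46162.

\end{thebibliography}

\end{document}
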